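\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{latexsym}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MMM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\varep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\Hess}{\operatorname{Hess}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{{\sc Theorem}}
\newtheorem{lem}[thm]{{\sc Lemma}}
\newtheorem{prop}[thm]{{\sc Proposition}}
\newtheorem{cor}[thm]{{\sc Corollary}}
\newtheorem{OpenPb}[thm]{{\sc Open Problem}}
\numberwithin{equation}{section}

\newenvironment{Dem}{\par\smallskip\noindent$\lhd$ {\sc Proof --} }{\hfill$\rhd$\par\medskip}

\title{\LARGE{\sc Explosion of relativistic diffusions\\ and singularities of spacetime}}
\author{Claude}
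\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Franchi-Le Jan diffusion is the Lorentzian counterpart of Brownian motion. I. Bailleul asked in \cite{Pathwise} whether it explodes exactly when spacetime is null geodesically incomplete, and whether the hypotheses of Penrose's theorem have probabilistic consequences. We show that both implications fail under standard physical assumptions. We construct a globally hyperbolic, asymptotically flat black hole, with trapped surfaces and obeying the dominant energy condition, in which the diffusion never explodes and almost every causal geodesic is future complete. We then construct a globally hyperbolic vacuum spacetime whose causal geodesics are all complete, but in which the diffusion explodes and a uniformly accelerated observer has a finite life. So Penrose's theorem can be improved neither to stochastic incompleteness nor to a set of geodesics of positive measure, and Yau's stochastic completeness theorem fails for spacetimes. Last, we prove a probabilistic singularity theorem under the strong energy condition. It covers spherical collapse from data with no anti-trapped spheres.
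\end{abstract}

\noindent\textit{Mathematics Subject Classification}. Primary 83C75, 58J65, Secondary 60H10, 53C50.

\tableofcontents

\section{Introduction}

General relativity and probability theory each have their own way of saying that a space is incomplete. This article compares them.

\medskip

The relativist looks at geodesics. Penrose proved in $1965$ that a spacetime with a non-compact Cauchy hypersurface and a trapped surface, obeying the null energy condition, has a future incomplete null geodesic \cite{Penrose}. The theorem does not say how many geodesics are incomplete. In the globally hyperbolic parts of the Schwarzschild, Reissner-Nordstr\"om and Kerr solutions, everybody who enters the black hole has a finite life. Only radial light rays are incomplete in the analytic extension of the Reissner-Nordstr\"om solution \cite{HawkingEllis}, but this extension is not globally hyperbolic. Geodesics may also miss a singularity altogether. Geroch \cite{Geroch} found a geodesically complete spacetime with an inextendible path of bounded acceleration and finite length; see also Beem \cite{Beem}. These examples were not required to solve any field equation.

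\medskip

The probabilist looks at Brownian motion, which may leave every compact set in finite time. Yau \cite{Yau} proved that it does not do so on a complete Riemannian manifold whose Ricci curvature is bounded below. A spacetime has a canonical random motion as well, a timelike path whose velocity is driven by a white noise in its own rest frame. It was introduced by Dudley \cite{Dudley} in Minkowski space, and by Franchi and Le Jan \cite{FranchiLeJan} in general.

\medskip

Bailleul proposed, at the end of \cite{Pathwise}, to use this diffusion to detect singularities. He asked whether its explosion is equivalent to null geodesic incompleteness and whether Penrose's hypotheses have any bearing on it, and he asked for a timelike complete spacetime where it explodes. Removing a point from Minkowski space destroys geodesic completeness without causing explosion \cite{Singularities}, so the real issue is what happens in globally hyperbolic spacetimes with a reasonable matter content. Sufficient conditions for explosion were given in \cite{Singularities}, with geodesically complete examples in view. They require a non-null Ricci tensor and say nothing in vacuum. Non-explosion criteria were found by Bailleul and Franchi \cite{BailleulFranchi}, and Robertson-Walker spacetimes were studied by Angst \cite{Angst}.

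We shall prove three results.
\begin{itemize}
\item \textit{Penrose's singularity may be invisible} (theorem \ref{ThmBlackHole}). There is a black hole with smooth asymptotically flat data on $\RR^3$, satisfying the dominant energy condition and all of Penrose's hypotheses, where only radial causal geodesics can be future incomplete and where the diffusion lives for ever.
\item \textit{The diffusion may find a singularity that no causal geodesic finds, even in vacuum} (theorem \ref{ThmVacuum}). The same spacetime shows that Geroch's phenomenon occurs in a globally hyperbolic solution of the vacuum Einstein equations.
\item \textit{Under the strong energy condition, a light front that remains trapped forces explosion} (theorem \ref{ThmSingularity}). In spherical collapse one trapped sphere is enough (corollary \ref{CorSpherical}).
\end{itemize}

\smallskip

Section \ref{SectionLifetime} gathers the few facts on the diffusion that we shall need. The two spacetimes are constructed in sections \ref{SectionBlackHole} and \ref{SectionVacuum}, and the singularity theorem is proved in section \ref{SectionSingularity}. These three sections are independent of one another.

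\medskip

\noindent\textbf{Notation.} Spacetimes $(\MMM,g)$ are smooth, four-dimensional and time-oriented, with signature $(-,+,+,+)$. The \textit{dominant energy condition} says that the Einstein tensor is non-negative on pairs of future causal vectors, and the \textit{strong energy condition} that $\mathrm{Ric}(X,X)\geq 0$ for timelike $X$. Each implies the null energy condition. The round metric of the unit $2$-sphere is $d\Omega^2$. Constants $c,C$ are positive and may change from line to line.

\section{Lifetime of the diffusion}
\label{SectionLifetime}

\paragraph{a) Framework.}
Let $(\MMM,g)$ be globally hyperbolic, and let $\HH\MMM$ be its bundle of future unit timelike vectors. The fibers are hyperbolic spaces; write $\Delta^v$ for their Laplacian and $H_0$ for the generator of the geodesic flow. \textit{The diffusion} is the $\HH\MMM$-valued process $\{(q_s,p_s)\}_{0\leq s<\zeta}$ with generator
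$$
H_0+\frac12\Delta^v .
$$
Here $q_s\in\MMM$ is a $\mathcal{C}^1$ timelike path with velocity $p_s$ and proper time $s$. The diffusion \textit{explodes} if its lifetime\footnote{The frame bundle version of the process, used in \cite{Pathwise}, has the same lifetime; see \cite{BailleulFranchi}.} $\zeta$ is finite.

We shall often deal with geodesics and random paths at the same time. A \textit{\textbf{trajectory}} will be either a sample path of the diffusion or a future inextendible, affinely parametrized, causal geodesic $\{(q_s,p_s)\}_{0\leq s<\zeta}$. In both cases $g(p,p)=-m^2$, with $m\in\{0,1\}$.

\paragraph{b) Momenta.}
Let $X$ be a vector field and set $\ell=g(X,p)$. We have $H_0\ell=\frac12(\mathcal{L}_Xg)(p,p)$, $\Delta^v\ell=3\ell$ and $|\nabla^v\ell|^2=\ell^2+g(X,X)$. So, along the diffusion,
\begin{equation}
\label{Momentum}
d\ell=\Bigl(H_0\ell+\frac32\ell\Bigr)ds+dM,\qquad d\langle M\rangle=\bigl(\ell^2+g(X,X)\bigr)ds,
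\end{equation}
for a local martingale $M$. If $X$ is causal, $\ell$ does not vanish and Ito's formula gives
\begin{equation}
\label{Noise}
d\log|\ell|=\bigl(H_0\log|\ell|\bigr)ds+dZ,
\end{equation}
where $Z$ is a continuous semimartingale with drift between $0$ and $\frac32ds$ and bracket at most $ds$. We shall call such a process a \textit{\textbf{noise}}. These bounds depend neither on $X$ nor on the spacetime. If $X$ is only used in some region, we set $dZ=0$ while the path is elsewhere. Equation \eqref{Noise} holds along geodesics with $Z=0$, wherever $\ell\neq0$.

\begin{lem}
\label{LemBasic}
The following holds for any geodesic with $\zeta<\infty$, and almost surely on $\{\zeta<\infty\}$ for the diffusion.
\begin{enumerate}
\item Any given noise converges as $s\to\zeta$.
\item If $g(X,X)$ and $\ell H_0\ell/(1+\ell^2)$ are bounded above along the trajectory, then $\ell$ is bounded.
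\item The path $q_s$ does not stay in a compact subset of $\MMM$.
\end{enumerate}
\end{lem}

\begin{Dem}
A continuous local martingale converges on the event where its bracket is finite. This gives point \textit{1}. It gives point \textit{2} as well, since by \eqref{Momentum} the drift and the bracket of $\log(1+\ell^2)$ have densities bounded above. For point \textit{3}, take a smooth time function $t$ with timelike gradient and set $\ell=dt(p)>0$. Over a compact set we have $H_0\ell\leq C\ell^2$, so $d\log\ell\leq C\,dt+dZ$. If $q_s$ stayed there, $\ell$ would be bounded and $(q_s,p_s)$ would stay in a compact subset of $T\MMM$. This is impossible when $\zeta<\infty$.
\end{Dem}

\paragraph{c) Angular momentum.}
Suppose $(\MMM,g)$ spherically symmetric, with area radius $r$ and rotation fields $K_1,K_2,K_3$. Set $J=\bigl(\sum_ig(K_i,p)^2\bigr)^{1/2}$. This function is constant along geodesics. Those with $J=0$ are called \textit{radial}; their initial conditions form a set of measure zero, both among timelike and among null vectors.

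\begin{lem}
\label{LemAngular}
Almost surely on the event $\{\zeta<\infty,\ \sup_s r(q_s)<\infty\}$, the angular momentum of the diffusion converges to a finite positive limit.
\end{lem}

\begin{Dem}
As $g(K_i,K_i)\leq r^2$, lemma \ref{LemBasic} shows that $J$ is bounded on this event. In a fiber, $J=r\sinh d$, where $d$ is the distance to the geodesic of radial velocities, and $\Delta^v$ acts on functions of $d$ as $\partial_d^2+(\coth d+\tanh d)\partial_d$. Hence $\Delta^v\log J=2$. From any rational time at which $J>0$, the process $\log J_s-s$ is thus a local martingale, up to the first zero of $J$ or $\zeta$. A continuous local martingale has a finite limit on the event where it is bounded above. So $J$ has no later zero and has a positive limit. Such a rational time exists: the path cannot remain on the central worldline, as $p_s$ has positive quadratic variation, and where $r>0$ the brackets of the $g(K_i,p)$ add up to $(J^2+2r^2)ds$.
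\end{Dem}

\section{A black hole without explosion}
\label{SectionBlackHole}

\begin{thm}
\label{ThmBlackHole}
There exists a spherically symmetric, globally hyperbolic spacetime with the following properties.
\begin{enumerate}
\item It has a complete spacelike Cauchy hypersurface $\Sigma\simeq\RR^3$ which is, outside a compact set, a static slice of a subextremal Reissner-Nordstr\"om spacetime. All the symmetry spheres of $\Sigma$ have negative ingoing null expansion, and some of them are trapped.
\item It satisfies the dominant energy condition.
\item Every non-radial causal geodesic is future complete.
\item The diffusion has almost surely an infinite lifetime, whatever its starting point.
\end{enumerate}
\end{thm}

\noindent\textbf{Idea of the proof.} The interior of the black hole will be a long tube, closed by a cap at one end, whose radius decreases to $0$. The energy condition allows us to nearly halt the collapse for as long as we please, provided the tube contracts lengthwise meanwhile. This contraction accelerates particles, which then hardly age. It also allows us to dig a shallow potential well, in which slow particles are sheltered and do age. A long lengthwise expansion beforehand will make every non-radial particle slow. We shall repeat these operations infinitely often.

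\subsection{Construction of the metric}

\paragraph{a) The energy condition.}
Let $g=g_2+r^2d\Omega^2$, where $g_2$ is a two-dimensional Lorentzian metric with Gauss curvature $K$. The Einstein tensor is
$$
-\varrho\,g_2+\varpi\,r^2d\Omega^2-\frac2r(\Hess r)^\circ,\qquad \varrho=\frac{1-|\nabla r|^2}{r^2}-\frac{\Box r}{r},\quad \varpi=\frac{\Box r}{r}-K,
$$
where the operators are those of $g_2$ and $^\circ$ is the trace-free part. The sum of the first two terms satisfies the dominant energy condition if $|\varpi|\leq\varrho$. The third does if it is non-negative on the two null directions of $g_2$. So the condition holds as soon as
\begin{equation}
\label{DEC}
|\varpi|\leq\varrho,\quad\textrm{and $r$ is concave along the null geodesics of }g_2.
\end{equation}

\paragraph{b) Slowly varying tubes.}
Fix a smooth odd function $f$ with $f'(0)=1$, $f'''(0)<0$, $f''<0$ on $(0,2)$, $f=1$ on $[2,\infty)$, and $|f''|$ non-increasing near $2$. The metric $dx^2+f(x)^2d\Omega^2$, $x\geq0$, is a smooth capped cylinder, diffeomorphic to $\RR^3$. We have
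\begin{equation}
\label{Cap}
xf'\leq C|f''|,\qquad \frac{1-f'^2}{f^2}\geq c,\qquad \frac{1-f^2}{4}\leq\frac{xf'}{f}\leq1.
\end{equation}
The last two inequalities come from concavity, which gives $1-f\leq2f'$ and $xf'\leq f\leq x$. Fix also a smooth function $\vartheta\geq0$, with compact support in $(0,\frac12)$, such that $|\vartheta'|\leq\frac13$ and $\vartheta(\frac15)=\frac1{20}$. We shall consider the metrics
\begin{equation}
\label{Tube}
g=\frac{1}{w(t)^2}\Bigl(\widehat g+f(x)^2d\Omega^2\Bigr),\qquad \widehat g=-N^2dt^2+\bigl(dx+h(t)\,x\,dt\bigr)^2,
\end{equation}
where $N=1+\al(t)\vartheta(\delta x)$, $0\leq\al\leq1$, and $w,w'>0$. Write
$$
\omega=\frac{w'}{w},\qquad\kappa=\frac{w''}{w'},\qquad \mathbf n=\frac1N\bigl(\partial_t-hx\,\partial_x\bigr).
$$
Note that $\omega'=\omega(\kappa-\omega)$, and that the frame $(\mathbf n,\partial_x)$ is orthonormal for $\widehat g$.

\begin{lem}
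\label{LemTube}
There is an $\varep_0\in(0,\frac1{10})$ with the following property. Suppose that $0<\delta\leq\varep\leq\varep_0$, that $|h|,|h'|,|h''|,|\al'|\leq\varep$, that $\omega,|\kappa|\leq4\varep$, and that
\begin{equation}
\label{Convexity}
\kappa+h-2|N_x|+\frac{hxN_x-N_t}{N}\geq0.
\end{equation}
Then the metric \eqref{Tube} satisfies the dominant energy condition.
\end{lem}

\begin{Dem}
Use a dot for the affine derivative along a null geodesic of $\widehat g$. We have
$$
\dot x=(\pm N-hx)\,\dot t,\qquad \ddot t=\Bigl(h\mp2N_x+\frac{hxN_x-N_t}{N}\Bigr)\dot t^{\,2},
$$
so \eqref{Convexity} gives $\ddot w\geq0$. The derivative of $r=f/w$ with respect to the affine parameter of $g_2=w^{-2}\widehat g$ is $w\dot f-f\dot w$. So $r$ is concave if $\ddot f\leq0$. This is clear for $x\geq2$. For $x\leq2$ and $\varep_0$ small we have $N=1$, hence $\ddot x=-h'x\,\dot t^{\,2}$, and \eqref{Cap} gives
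$$
\ddot f=\bigl(f''(1\mp hx)^2-h'xf'\bigr)\dot t^{\,2}\leq0.
$$

It remains to compare $\varrho$ and $\varpi$. For $x\geq2$ we have, with $\phi=-\log w$,
\begin{equation}
\label{RhoPi}
r^2\varrho=1-\widehat\Box\phi-2|\widehat\nabla\phi|^2,\qquad r^2\varpi=2\widehat\Box\phi+|\widehat\nabla\phi|^2-\widehat K.
\end{equation}
Set $k=-h/N$ and $a=N_x/N$. Then $\widehat K=\mathbf nk+k^2-a_x-a^2$, $\widehat\Box\phi=-\mathbf n\mathbf n\phi-k\,\mathbf n\phi$ and $\mathbf n\phi=-\omega/N$. As $|xN_x|\leq\frac16$, these quantities are $O(\varep)$, uniformly in $x$, and $|\varpi|\leq\varrho$ follows. On the ball $x\leq2$, at any time $t_0$, the $2$-jet of $w(t_0)^2g$ is within $O(\varep)$ of that of $-dt^2+dx^2+f^2d\Omega^2$. For the latter metric $\varrho-|\varpi|=(1-f'^2)/f^2\geq c$. So \eqref{DEC} holds there too.
\end{Dem}

\paragraph{c) The exterior.}
Consider a metric
\begin{equation}
\label{Static}
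-U(r)\,dv^2+2\,dv\,dr+r^2d\Omega^2.
\end{equation}
Where $U<0$, define $t$ by $dt=-dr/(r\sqrt{-U})$, and set $w=1/r$ and $x=w'(t)\bigl(v-\int dr/U\bigr)$. This puts \eqref{Static} in the form \eqref{Tube}, with $N=f=1$, $h=-\kappa$ and $U=-\omega^2$. Conversely, any increasing $w$ with $w'>0$ defines a function $U$ in this way. For these metrics $r$ is affine along radial null geodesics, and \eqref{RhoPi} reads
$$
r^2\varrho=1-2\kappa\omega+3\omega^2,\qquad r^2\varpi=4\kappa\omega-3\omega^2-\kappa^2-\kappa'.
$$

Start from the Reissner-Nordstr\"om function $U=1-2M/r+Q^2/r^2$, for which $\varpi=\varrho>0$. Take $Q<M$ so close to $M$ that $\omega<\varep_0/4$ between the two horizons. There, $\kappa$ goes from $+\infty$ to $-\infty$. From a time when $\kappa=\varep_0$, continue $w$ by the equation
$$
\kappa'=-\chi(t)\bigl(1-6\kappa\omega+6\omega^2+\kappa^2\bigr).
$$
The Reissner-Nordstr\"om metric corresponds to $\chi=1$. We let $\chi$ decrease smoothly from $1$ to $0$, so quickly that $\omega<\varep_0/2<\kappa$ meanwhile. As
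$$
r^2\varpi=\chi\,r^2\varrho+(1-\chi)\bigl(4\kappa\omega-3\omega^2-\kappa^2\bigr),
$$
condition \eqref{DEC} holds. Let $t=-1$ be the time when $\chi$ reaches $0$. \textit{From now on $\varep\in(\varep_0/2,\varep_0)$ denotes the value of $\kappa$ at that time.} Keep $\kappa=\varep$ up to $t=0$, and set $r_0=1/w(0)$. We have defined a bounded function $U$ on $[r_0,\infty)$. It is increasing, because $rU'=2\omega(\kappa-\omega)>0$ in the modified part, and because the derivative of the Reissner-Nordstr\"om function changes sign only once.

\paragraph{d) The interior.}
We now define a metric \eqref{Tube} on $(-1,\infty)\times\RR^3$. For $t\leq1$ take $h=-\varep$ and $\al=0$, with $\kappa=\varep$ up to time $0$ and increasing to $4\varep$ on $[0,1]$. The time that follows is divided into cycles. Set $a_1=1$ and
$$
b_n=(n+1)a_n,\qquad c_n=b_n+\frac{10}{\varep},\qquad \delta_n=\varep e^{-2c_n},
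$$
$$
W_n=w(c_n)+\frac{6e^3w'(c_n)}{\delta_n},\qquad d_n=c_n+2+W_n^2,\qquad a_{n+1}=d_n+\frac{10}{\varep}.
$$
The $n$-th cycle uses $\delta=\delta_n$ and has four phases, joined smoothly.
\begin{itemize}
\item \textit{Expansion}, on $[a_n,b_n]$: $h=-\varep$, $\al=0$ and $\kappa=4\varep$.
\item \textit{Opening}, on $[b_n,c_n]$: $h$ increases to $\delta_n$ and $\al$ to $1$, with $|h'|,|h''|,|\al'|\leq\varep$, and $\kappa=4\varep$.
\item \textit{Rest}, on $[c_n,d_n]$: $h=\delta_n$, $\al=1$ and $-\delta_n/6\leq\kappa\leq4\varep$, with $\kappa=-\delta_n/6$ on $[c_n+1,d_n-1]$.
\item \textit{Closing}, on $[d_n,a_{n+1}]$: $h$ and $\al$ return to $-\varep$ and $0$, with the same bounds, and $\kappa=4\varep$.
\end{itemize}
Since $\omega(0)<\varep$ and $\kappa\leq4\varep$, we always have $\omega\leq4\varep$. Condition \eqref{Convexity} is clear for $t\leq1$. During a rest its left hand side is at least $\kappa+\delta_n\bigl(1-\frac23-\frac16\bigr)\geq0$, and in the other phases it is at least $2\varep$. So lemma \ref{LemTube} applies. During a rest we also have $w'(t)\leq e^3w'(c_n)e^{-\delta_n(t-c_n)/6}$, whence
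\begin{equation}
\label{Rest}
w\leq W_n\ \textrm{ on }[c_n,d_n],\qquad\textrm{and}\qquad\int_{c_n}^{d_n}\frac{dt}{w^2}\geq1.
\end{equation}

\paragraph{e) The spacetime.}
Choose $v_0$ so large that $x>2$ on $\{-1<t<0,\ v>v_0\}$, and glue along this set the interior to the region $\{r>r_0,\ v>v_0\}$ of \eqref{Static}. Let $r_\Sigma(v)$ be a smooth non-decreasing function, equal to $r_0$ for $v\leq v_0+1$, with $r_\Sigma'>\frac12U(r_\Sigma)$ everywhere and $r_\Sigma'=U(r_\Sigma)>0$ for large $v$. Its graph is spacelike and ends as a static slice. Complete it by the remaining ball of $\{t=0\}$ and call the result $\Sigma$.

This closed spacelike hypersurface separates the glued manifold, so it is acausal. Its domain of dependence is therefore open and globally hyperbolic (\cite{Oneill}, chapter 14); this is our spacetime $\MMM$. It contains the whole future side $\{t>0\}\cup\{r_0\leq r<r_\Sigma(v)\}$ of $\Sigma$. Indeed, along causal paths we have
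\begin{equation}
\label{Speed}
\Bigl|\frac{dx}{dt}\Bigr|\leq x+2
\end{equation}
in the interior, while $v$ is monotone in the region \eqref{Static}. So a past-directed causal path stays in a compact set until it meets $\Sigma$. It cannot stay there indefinitely, as $t$ and $v-r$ have timelike gradients in the two regions.

The spheres of $\Sigma$ lying in the region \eqref{Static} have negative ingoing expansion, and they are trapped where $U<0$. On the ball, $(\mathbf n-\partial_x)r=-\bigl(\omega f+(1+hx)f'\bigr)/w<0$. Points \textit{1} and \textit{2} of theorem \ref{ThmBlackHole} are proved.

\subsection{Fate of the trajectories}

We prove points \textit{3} and \textit{4} together.

\begin{Dem}
Consider a non-radial geodesic, or a sample path outside the null sets of lemmas \ref{LemBasic} and \ref{LemAngular}, and suppose that $\zeta<\infty$. Constants may depend on the trajectory.

\smallskip

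\textit{1.} \textbf{The trajectory enters the interior.} By lemma \ref{LemBasic} it is inextendible, so it reaches the future of $\Sigma$. Suppose it then remains in the region \eqref{Static}. The Killing momentum $\ell=g(\partial_v,p)$ is bounded, by lemma \ref{LemBasic}. Since
$$
\Bigl(\frac{dr}{ds}\Bigr)^2=\ell^2-U\Bigl(m^2+\frac{J^2}{r^2}\Bigr)\leq\ell^2\qquad\textrm{where }U\geq0,
$$
the radius $r$ is bounded, and so is $J$. The field $\partial_r$ is null, and $\dot v=g(\partial_r,p)\geq0$ satisfies
$$
H_0\dot v=-\frac12U'\dot v^2+\frac{J^2}{r^3}\leq C.
$$
So $\dot v$ is bounded and the path stays in a compact set, which is impossible.

The trajectory thus enters $\{t>0\}$. By \eqref{Speed} we have $x\leq Ce^t$, so $t\to\infty$ as $s\to\zeta$. As $r\leq r_0$ there, lemma \ref{LemAngular} shows that
$$
\mu:=\bigl(J^2+m^2w^{-2}\bigr)^{1/2}
$$
converges to a finite positive limit.

\smallskip

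\textit{2.} \textbf{It is slow when a rest begins.} Set $\Gamma=-g(\mathbf n,p)$ and $p_x=g(\partial_x,p)$. We have
$$
\Gamma^2=p_x^2+\frac{J^2}{f^2}+\frac{m^2}{w^2},\qquad\frac{dt}{ds}=\frac{w^2\Gamma}{N},
$$
$$
H_0\Gamma=-\frac{m^2\omega}{N}+\frac{w^2}{N}\Bigl\{h\Bigl(p_x^2+\frac{xf'}{f}\,\frac{J^2}{f^2}\Bigr)-N_x\Gamma p_x\Bigr\}.
$$
By \eqref{Cap}, the factor of $h$ lies between $\frac14(\Gamma^2-\mu^2)$ and $\Gamma^2$. Set $y=\log(\Gamma/\mu)\geq0$, and let $Y$ be the noise of $\Gamma$ minus $\log\mu$. This process converges. We have $dy\leq dt+dY$ at all times, so $y\leq C+t$, and
$$
dy\leq-\frac{\varep}{4}\bigl(1-e^{-2y}\bigr)dt+dY\qquad\textrm{during expansions.}
$$
Let $\theta>0$. The $n$-th expansion starts with $y\leq C+a_n$ and lasts $na_n$, so for large $n$ it contains a time when $y\leq\theta$. From then until $b_n$, $y$ increases at most by the oscillation of $Y$, which tends to $0$. So $y\to0$ at the times $b_n$.

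During the opening, $\delta_nx\leq Ce^{-c_n}$. For large $n$ the trajectory thus lies where $N=1$, and $dy\leq\delta_ndt+dY$. Hence $y\to0$ and $\delta_nx\to0$ at the times $c_n$.

\smallskip

\textit{3.} \textbf{It stays in the well.} In the region $\{c_n\leq t\leq d_n,\ \delta_nx\leq\frac15\}$ the field $\partial_t$ is timelike, and $\mathcal{L}_{\partial_t}g=-2\omega g$. So the energy
$$
E=-g(\partial_t,p)=N\Gamma-\delta_nx\,p_x
$$
satisfies $H_0E=-m^2\omega\leq0$. At time $c_n$ we have $E/\mu\to1$ by point \textit{2}. The noise of $E$, taken over the union of these regions, converges. So $E/\mu\leq1+o(1)$ for as long as the trajectory remains in the $n$-th region. On the other hand, $\Gamma^2\geq p_x^2+\mu^2$ gives
$$
\frac{E^2}{\mu^2}\geq N^2-(\delta_nx)^2,
$$
and the right hand side equals $\frac{17}{16}$ when $\delta_nx=\frac15$. For large $n$ the trajectory thus spends the whole rest in the region, with $\Gamma\leq\frac54E\leq C$. By \eqref{Rest}, each of these rests takes a parameter length
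$$
\int_{c_n}^{d_n}\frac{N\,dt}{w^2\Gamma}\geq\frac1C.
$$
This contradicts $\zeta<\infty$.
\end{Dem}

\section{Explosion in a complete vacuum spacetime}
\label{SectionVacuum}

\begin{thm}
\label{ThmVacuum}
There exists a smooth, globally hyperbolic, Ricci-flat metric on $\RR^4$ with the following properties.
\begin{enumerate}
\item All timelike and null geodesics are complete, to the future and to the past.
\item For some starting point of the diffusion, $\PP(\zeta\leq1)\geq\frac12$.
\item There is a future inextendible timelike path of finite length whose acceleration has constant norm $1$.
\end{enumerate}
\end{thm}

The metric will be a cylindrical wave of Einstein and Rosen \cite{EinsteinRosen}. Such waves are known to be causally complete when they decay at spatial infinity \cite{BCM}; ours will not decay. That noise can make a complete flow explode is known for differential equations in the plane \cite{Scheutzow}.

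\smallskip

\noindent\textbf{Idea of the proof.} We start from a wave which stretches the axis of symmetry and squeezes the other two directions, and in which both geodesics and the diffusion have finite lives. The momentum $P$ along the axis is conserved by geodesics, whereas the stretching amplifies the noise, so that $P$ becomes large along the diffusion. At a very late time we undo the stretching for a while. A trajectory then ages at a rate of about $1/|P|$, so geodesics grow old and the diffusion does not. We then resume the stretching, and iterate.

\subsection{Einstein-Rosen waves}

\paragraph{a) Geometric framework.}
A \textit{\textbf{profile}} is a smooth even function $F$ on $\RR$ with $|F'|\leq1$. Use co-ordinates $(t,x,z)\in\RR\times\RR^2\times\RR$, write $(\rho,\varphi)$ for the polar co-ordinates of $x$, and set
$$
\psi(t,\rho)=\frac1\pi\int_0^\pi F(t+\rho\cos\theta)\,d\theta,\qquad\gamma(t,\rho)=\int_0^\rho\bigl(\psi_t^2+\psi_\rho^2\bigr)(t,\rho')\,\rho'd\rho'.
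$$
The function $\psi$ solves the wave equation of $\RR^{1+2}$, and $\gamma_t=2\rho\psi_t\psi_\rho$. With the formula for $\gamma_\rho$, these are the vacuum equations \cite{EinsteinRosen} for
$$
g=e^{2\gamma-2\psi}\bigl(-dt^2+d\rho^2\bigr)+\rho^2e^{-2\psi}d\varphi^2+e^{2\psi}dz^2.
$$
This metric is smooth on $\RR^4$, as $\psi$ and $\gamma$ are even in $\rho$ and $\gamma(t,0)=0$. It is invariant under $t\mapsto-t$. Along causal paths $|d\rho/dt|\leq1$ and $|dz/dt|\leq e^{\gamma-2\psi}$, so the level sets of $t$ are Cauchy hypersurfaces. By lemma \ref{LemBasic}, $t\to\infty$ along any trajectory of finite lifetime.

The functions $u=t-\rho$ and $v=t+\rho$ are non-decreasing along causal paths, and the metric at $(t,\rho)$ depends only on the restriction of $F$ to $[u,v]$. If $F'=1$ on $[u,v]$ we shall say that the point is in a \textit{\textbf{rising zone}}, and if $F'=-1$ on $[u,v]$, in a \textit{\textbf{falling zone}}. In both cases
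$$
\psi=F(t),\qquad\gamma=\frac{\rho^2}{2}.
$$
In general $\gamma$ is non-decreasing in $\rho$, and
$$
|\psi_t\pm\psi_\rho|\leq1,\qquad|\gamma_t|\leq2\rho,\qquad\gamma_t\pm\gamma_\rho=\pm\rho(\psi_t\pm\psi_\rho)^2.
$$

\paragraph{b) Dynamics.}
Set $E=-g(\partial_t,p)$, $p_\rho=g(\partial_\rho,p)$, $L=g(\partial_\varphi,p)$ and $P=g(\partial_z,p)$. Then
\begin{equation}
\label{Shell}
E^2=p_\rho^2+\mu^2,\qquad\mu^2:=e^{2\gamma}\Bigl(m^2e^{-2\psi}+P^2e^{-4\psi}+\frac{L^2}{\rho^2}\Bigr),\qquad\frac{ds}{dt}=\frac{e^{2\gamma-2\psi}}{E}.
\end{equation}
Using $\mu\leq E$, we get
\begin{equation}
\label{Ageing}
\frac{e^{-2\psi}}{E}\leq\frac{ds}{dt}\leq\frac{E}{P^2e^{-2\psi}+L^2e^{2\psi}\rho^{-2}},\qquad\frac{ds}{dt}\leq\frac{e^\gamma}{|P|}.
\end{equation}
In the time $t$, the geodesic flow is Hamiltonian with Hamiltonian $E$. It preserves $L$ and $P$, and
\begin{equation}
\label{Hamilton}
\frac{d\rho}{dt}=\frac{p_\rho}{E},\qquad\frac{dp_\rho}{dt}=-\frac{\mu\mu_\rho}{E},\qquad\frac{dE}{dt}=\frac{\mu\mu_t}{E}.
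\end{equation}
In particular $d\log(E+p_\rho)=\bigl((\partial_t-\partial_\rho)\log\mu\bigr)du$ along geodesics. The fields $\partial_t$ and $\partial_t-\partial_\rho$ are causal. So, by \eqref{Noise}, any trajectory satisfies, while $\mu>0$,
\begin{equation}
\label{Crude}
d\log E\leq(2+2\rho)\,dt+dZ,\qquad\quad d\log(E+p_\rho)\leq2\,du+dZ'\quad\textrm{where }\rho\geq1,
\end{equation}
for two noises $Z,Z'$. In the zones we have better bounds:
\begin{align}
&d\log E\leq dZ&&\textrm{in a rising zone},\label{Rising}\\
&d\log E\leq\min\Bigl\{2,\ \frac{\rho^2}{L^2}\bigl(e^{-2\psi}+2P^2e^{-4\psi}\bigr)\Bigr\}dt+dZ&&\textrm{in a falling zone},\label{Falling}\\
&\rho^2\leq4\log\bigl(E/|L|\bigr)&&\textrm{in both}.\label{Confined}
\end{align}
The last one comes from $E\geq|L|e^{\rho^2/2}/\rho$ and $\rho\leq e^{\rho^2/4}$. Inserting it in \eqref{Falling} and applying Gronwall's lemma to $\log E$ gives the following rule.

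\smallskip

\noindent$(*)$ \textit{In a falling zone, $E$ and $\rho$ are bounded in terms of the initial value of $E$ and of bounds on $1/|L|$, on the oscillation of $Z$ and on $\int\bigl(e^{-2\psi}+P^2e^{-4\psi}\bigr)dt$.}

\smallskip

The next lemma takes a trajectory from one zone to another.

\begin{lem}
\label{LemCrossing}
For any $K\geq1$ there is a $K'$ with the following property. Let $F'$ be constant, equal to $\pm1$, on $[a,a+3K']$. Suppose a trajectory has $\rho,E\leq K$ at some time $t\in[a-K,a]$. Then, from that time on, we have $t\leq a+K'$ and $\rho,E\leq K'$ for as long as $u\leq a$, $|L|\geq1/K$, and $Z,Z'$ have oscillated by at most $1$.
\end{lem}

\begin{Dem}
We have $\rho\leq2K+t-a$. By the first inequality in \eqref{Crude}, it suffices to bound $t-a$, and $E$ is bounded at time $a+1$. Afterwards $u\leq a$ forces $\rho\geq t-a\geq1$. As $u$ ranges in $[a-2K,a]$, the second inequality gives $E+p_\rho\leq C(K)$. Moreover $\gamma(t,\rho)\geq\gamma(t,t-a)=\frac12(t-a)^2$, so
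$$
\mu\geq\frac{e^{(t-a)^2/2}}{K(2K+t-a)}>C(K)
$$
once $t-a$ exceeds a constant depending on $K$. Since $\mu\leq E$, we then have $p_\rho<0$, hence $du/dt>1$. This cannot last for more than $2K$ units of time.
\end{Dem}

\subsection{Adding a dip to the profile}

Call a profile \textit{eventually rising} if $F'=1$ on some half-line $[t_F,\infty)$. Fix a smooth function $\Theta$ with $|\Theta'|\leq1$, equal to $t$ for $t\leq0$ and to $1-t$ for $t\geq1$. Given an eventually rising $F$, a number $B>0$ and a large $A$, let $F_{A,B}$ be the profile equal to
$$
F(t)\ \textrm{ on }[0,A],\qquad F(A)+\Theta(t-A)\ \textrm{ on }[A,b],\qquad-B-\Theta(t-b)\ \textrm{ on }[b,\infty),
$$
where $b=A+1+F(A)+B$. It falls with slope $-1$ on $[A+1,b]$, vanishes at $t_*=b-B=2A+O(1)$, and is eventually rising.

\paragraph{a) Geodesics grow old.}
A causal geodesic is \textit{of class $n$} if $\rho,E,|P|\leq n$ at $t=0$, and if either $|L|\geq1/n$, or $L=0$ and $m^2+P^2\geq1/n^2$.

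\begin{prop}
\label{PropGeodesics}
Given an eventually rising $F$ and $n\geq1$, there is a $B$ such that, for all large $A$, every geodesic of class $n$ for $F_{A,B}$ has parameter length greater than $n$ between $t=0$ and $t=b$.
\end{prop}

\begin{Dem}
Consider a geodesic of class $n$ for which this length is at most $n$. We claim that there is a constant $K_2$, depending only on $F$ and $n$, such that
\begin{equation}
\label{Claim}
\rho,E\leq K_2\quad\textrm{at time }t_*,
\end{equation}
provided $B$ is large in terms of $F,n$, and $A$ is large in terms of $F,n,B$. Granting this, the geodesic is in the falling zone for $t_*\leq t\leq t_*+\frac12(B-K_2)$. There $Ee^{2\psi}$ is non-increasing by \eqref{Falling}, so $ds/dt\geq1/K_2$ by \eqref{Ageing}. Taking $B>(2n+1)K_2$ gives a contradiction.

\smallskip

\textit{1.} \textbf{Proof of \eqref{Claim} when $|L|\geq1/n$.} For the profile $F$, apply lemma \ref{LemCrossing} with $a=t_F$, and then \eqref{Rising} and \eqref{Confined}. This gives $\rho,E\leq K_1$ for all $t\geq0$, with $K_1=K_1(F,n)$. The geodesic is the same for $F_{A,B}$ up to time $A-K_1$. Lemma \ref{LemCrossing}, with $a=A+1$, brings it into the falling zone with bounded energy. By $(*)$, we have $\rho,E\leq K_2$ for as long as it is in this zone and $t\leq t_*$. If $B>K_2$, then $v<b$ meanwhile, so it does not leave the zone before $t_*$.

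\smallskip

\textit{2.} \textbf{Proof of \eqref{Claim} when $L=0$.} Equations \eqref{Shell} and \eqref{Hamilton} give
\begin{equation}
\label{Radial}
\frac{dE}{ds}=m^2(\gamma_t-\psi_t)+P^2e^{-2\psi}(\gamma_t-2\psi_t),\qquad\gamma\leq2|\psi|+\log(nE).
\end{equation}
As $\rho\leq n+t$ and $\psi\geq\min F_{A,B}$, the first relation gives $E=O(A)$ up to time $t_*$, for fixed $B$. As $|\psi|\leq|F(0)|+t+\rho$, the second then gives $\gamma\leq9A$. For $t$ in $I=[\frac43A,\frac53A]$ we have $\gamma(t,A/4)=A^2/32>9A$. So the geodesic is in the falling zone during $I$, with $\rho^2\leq18A$.

In this zone, while $\psi\geq0$, we have $0\leq dE/ds\leq3n^2$ and $\mu^2dt/E\leq2n^2ds$. The quantity $\rho p_\rho$ is smooth across the axis, and \eqref{Hamilton} gives
$$
\frac{d}{dt}(\rho p_\rho)=E-(1+\rho^2)\frac{\mu^2}{E}.
$$
Integrating over $I$, we get
$$
\frac A3\min_IE\leq2\sqrt{18A}\,\bigl(\min_IE+3n^3\bigr)+2n^3(1+18A).
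$$
So $E\leq Cn^3$ on $I$, with a numerical constant, and this persists while the geodesic is in the zone and $t\leq t_*$. Meanwhile \eqref{Radial} gives $\rho^2\leq4\psi+2\log(Cn^4)$. For $B$ large this is less than $(\psi+B)^2=(b-t)^2$. So the geodesic does not leave the zone before $t_*$, when $\psi=0$.
\end{Dem}

\paragraph{b) The diffusion stays young.}
Fix a starting point with $t>0$. For an eventually rising profile $F$, let $\pi(F)$ be the probability that $\zeta<1$ and that $\rho$, $E$ and $1/|L|$ are bounded for large $t$.

\begin{prop}
\label{PropDiffusion}
For any $B>0$ we have $\displaystyle\liminf_{A\to\infty}\pi(F_{A,B})\geq\pi(F)$.
\end{prop}

\begin{Dem}
By \eqref{Momentum}, the processes $L$ and $P$ have drifts $\frac32L\,ds$ and $\frac32P\,ds$, and
\begin{equation}
\label{Brackets}
d\langle L\rangle=\bigl(L^2+\rho^2e^{-2\psi}\bigr)ds,\qquad d\langle P\rangle=\bigl(P^2+e^{2\psi}\bigr)ds.
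\end{equation}
By \eqref{Ageing},
\begin{equation}
\label{Clock}
c\,dt\leq e^{2\psi}ds\leq C\,dt\qquad\textrm{while $\rho$, $E$ and $1/|L|$ are bounded.}
\end{equation}

For the profile $F$ and a large $K$, the event that $\zeta<1-1/K$ and that $\rho,E,1/|L|\leq K$ for all $t\geq K$ has probability as close to $\pi(F)$ as we wish. On this event the diffusions of $F$ and $F_{A,B}$ agree up to time $t_0=A-K$. Since $e^{-4s}P^2-\int e^{-4s}e^{2\psi}ds$ is a local martingale, \eqref{Clock} shows that on this event $P^2=O(A)$ in probability at time $t_0$. By the strong Markov property, it is enough to prove the following.

\smallskip

\textit{Start the diffusion of $F_{A,B}$ at time $t_0$, with $\rho,E,1/|L|\leq K$ and $|P|\leq A^{2/3}$. Then, with high probability, its lifetime is at most $(\log A)^{-3}$, and $\rho$, $E$ and $1/|L|$ are bounded along the path.}

\smallskip

``With high probability'' means with a probability tending to $1$ as $A\to\infty$, uniformly in the initial condition. Constants may depend on $F,K,B$, but not on $A$. We write $F$ for $F_{A,B}$ in the rest of the proof.

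Stop the process when $s=(\log A)^{-3}$ or $\rho=\log A$. Until then the brackets of $Z$ and $Z'$ are $o(1)$. So is that of $L$, by \eqref{Brackets}, as $|L|\leq E\rho\leq K^2$ initially and $\psi$ is bounded below. So, with high probability, $Z$ and $Z'$ oscillate by less than $1$ and $|L|>1/(2K)$; stop also if one of these conditions fails. All the estimates below are made for the stopped process. They will show that, with high probability, it is never stopped.

\smallskip

\textit{1.} \textbf{The momentum $P$ becomes large.} Let $t_1$ be the time when the falling profile equals $\log A$; then $t_1-t_0\sim A$. As long as $|P|\leq A$ and $t\leq t_1$, lemma \ref{LemCrossing} and $(*)$ bound $\rho$ and $E$ by a constant. Also $P^2\leq e^{2\psi}$, so by \eqref{Brackets} and \eqref{Clock} the martingale $\widetilde P=e^{-3s/2}P$ satisfies
$$
c_1dt\leq d\langle\widetilde P\rangle\leq C_1dt.
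$$
By Doob's inequality, $|P|$ does stay below $A$ up to $t_1$, with high probability. Set $\beta=c_1/(2C_1)$ and $T=t_1+\sqrt A$. Ito's formula shows that
$$
(T-t)^{-\beta}\exp\Bigl(-\frac{\widetilde P^{\,2}}{2C_1(T-t)}\Bigr)
$$
is a supermartingale\footnote{This barrier is classical. See \cite{GPZ} for bounds of this kind for martingales.}. It starts below $CA^{-\beta}$, and it exceeds $cA^{-\beta/2}$ at time $t_1$ if $|P|\leq A^{1/4}$. So the value $\Pi$ of $|P|$ at time $t_1$ satisfies
$$
A^{1/4}\leq\Pi\leq A
$$
with high probability. The proper time elapsed is $O(A^{-2})$, by \eqref{Clock}. We now condition on the state at time $t_1$.

\smallskip

\textit{2.} \textbf{It keeps its value.} Let $t_2$ be the time when the falling profile satisfies $e^{2F}=\Pi$. As long as $|P|\leq2\Pi$ and $t\leq t_2$, the integral in $(*)$ is bounded, and so are $\rho$ and $E$. The proper time elapsed is $O(1/\Pi)$, and the bracket of $P$ increases by $O(\Pi+\log A)=O(\Pi)$. So $|P|=\Pi\bigl(1+O(\Pi^{-1/3})\bigr)$ on $[t_1,t_2]$, with high probability.

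\smallskip

\textit{3.} \textbf{The particle sinks to the axis.} Let $p_x\in\RR^2$ be the momentum conjugate to $x$, and set
$$
\eta=\frac{e^{2F(t)}}{\Pi}\,p_x,\qquad y=(x,\eta)\in\RR^4.
$$
At time $t_2$ the vector $y$ lies in a fixed ball $D$ centered at $0$, since $|p_x|\leq E$. We have $E=\Pi e^{-2F(t)}\mcH$, where
$$
\mcH^2=|\eta|^2+\frac{e^{2\gamma}-1}{\rho^2}(x\wedge\eta)^2+e^{2\gamma-4(\psi-F(t))}\,\frac{P^2+e^{2\psi}}{\Pi^2},
$$
and the geodesic equations read
\begin{equation}
\label{ODE}
\frac{dx}{dt}=\partial_\eta\mcH,\qquad\frac{d\eta}{dt}=-\partial_x\mcH+2F'(t)\,\eta.
\end{equation}
Let $\mcH_0$ be obtained by replacing the last fraction in $\mcH^2$ by $1$, and call \eqref{ODE}, with $\mcH_0$ in place of $\mcH$, the \textit{limit equation}. Its vector field vanishes at $y=0$, as $\mcH_0$ is even. For $t\geq t_2$ it is Lipschitz on each ball, uniformly in $t$ and in large $A$, because it only involves $F'$, which is a translate of $-\Theta'$ at the times concerned.

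Consider times $t_2\leq t\leq b+\frac14\log\Pi$, for which $e^{2F}\leq\Pi$. As long as $y$ is in a fixed ball and $\Pi/2\leq|P|\leq2\Pi$, the functions $\gamma$ and $\psi-F(t)$ are bounded, and $ds/dt=O(1/\Pi)$ by \eqref{Ageing}. The proper time elapsed is thus $O(\log\Pi/\Pi)$. By \eqref{Momentum}, the processes $\eta$ and $P/\Pi$ have brackets $O(ds)$, and their drifts differ by $O(ds)$ from those of the geodesic flow. With high probability, all these terms contribute at most $\Pi^{-1/3}$ over the whole period. In particular $|P|=\Pi\bigl(1+O(\Pi^{-1/3})\bigr)$, so the gradients of $\mcH$ and $\mcH_0$ differ by $O(\Pi^{-1/3})$. By Gronwall's lemma, on any time interval of bounded length $y$ stays within $O(\Pi^{-1/3})$ of the solution of the limit equation with the same initial value.

In the falling zone the limit equation is autonomous, with
$$
\mcH_0^2=|\eta|^2+\frac{e^{\rho^2}-1}{\rho^2}(x\wedge\eta)^2+e^{\rho^2},\qquad\frac{d\mcH_0}{dt}\leq-\frac{2|\eta|^2}{\mcH_0}.
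$$
The function $\mcH_0$ is proper, and the only orbit contained in $\{\eta=0\}$ is the origin. By LaSalle's principle the origin is globally asymptotically stable. The linearized equation $\ddot x+2\dot x+x=0$ is exponentially stable. So there is a $T_0$ such that the time-$T_0$ map at least halves the norm of each point of $D$, and the orbits of $D$ stay in a fixed ball. Hence
$$
|y(t+T_0)|\leq\tfrac12|y(t)|+O(\Pi^{-1/3})
$$
for $t=t_2,\,t_2+T_0,\dots$, until a bounded time before $b$. As $b-t_2\geq\frac12\log\Pi$, we end with $|y|\leq\Pi^{-\beta_1}$, for a constant $\beta_1\in(0,\frac13)$.

From then on, Gronwall's lemma gives $|y(t)|\leq C\Pi^{-\beta_1}e^{C(t-b)}$ while $|y|\leq1$. So $|y|\leq1$ up to $t_3=b+\beta_2\log\Pi$, for a small constant $\beta_2\in(0,\frac14)$. At that time the particle is in the last rising zone, with
$$
E\leq C\Pi e^{-2F(t_3)}\leq C\Pi^{1-2\beta_2}.
$$

\smallskip

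\textit{4.} \textbf{The end of the path.} The particle never leaves this zone. By \eqref{Rising} and \eqref{Confined}, it keeps $E\leq C\Pi^{1-2\beta_2}$ and $\rho^2\leq C\log A$. By \eqref{Brackets} we have $|P|\geq\Pi/2$ for as long as $e^{2\psi}\leq\Pi$, with high probability. So \eqref{Ageing} bounds the remaining proper time by
$$
C\Pi^{1-2\beta_2}\Bigl(\int_{e^{2\psi}\leq\Pi}\frac{e^{2\psi}}{\Pi^2}\,d\psi+\log A\int_{e^{2\psi}\geq\Pi}e^{-2\psi}d\psi\Bigr)\leq C\Pi^{-2\beta_2}\log A.
$$
The total proper time of the four steps is $o\bigl((\log A)^{-3}\bigr)$, and $\rho=o(\log A)$ throughout. So the process is not stopped, with high probability, and the claim follows.
\end{Dem}

\subsection{Iteration}

We can now prove theorem \ref{ThmVacuum}.

\begin{Dem}
Let $F_0$ be a profile equal to $t$ for $t\geq1$. Start the diffusion at a time $T\geq2$, with $\rho=1$, $L=1$ and $p_\rho=P=0$. It remains in the rising zone. By \eqref{Rising}, \eqref{Confined} and \eqref{Brackets}, there is an $s_0\in(0,1)$, independent of $T$, such that with probability greater than $\frac12$ the quantities $\rho$, $E$ and $1/|L|$ are bounded by a numerical constant for $s<s_0\wedge\zeta$. Meanwhile $s\leq Ce^{-2T}$, by \eqref{Clock}. Fix $T$ so large that this is less than $s_0$. Then $\pi(F_0)>\frac12$.

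Define $F_n=(F_{n-1})_{A_n,B_n}$ inductively, and write $b_n$ for the corresponding time $b$, with $b_0=T$. First choose $B_n$ by proposition \ref{PropGeodesics}. Then choose $A_n>2b_{n-1}+n$ so large that the conclusion of that proposition holds, that $\pi(F_n)>\frac12$, and that
\begin{equation}
\label{Rocket}
\int_{A_n}^\infty\frac{dt}{\sqrt{t^2+e^{2F_n(t)}}}\leq2^{-n}.
\end{equation}
This is possible by proposition \ref{PropDiffusion}, and because the integral is $O(\log A_n/A_n)$ for fixed $B_n$. The limit $F$ of the $F_n$ is a profile. For $t\geq0$, its metric agrees with that of $F_n$ on $\{v\leq A_{n+1}\}$.

\smallskip

\textit{1.} By time symmetry we need only consider the future. Every inextendible causal geodesic crosses $\{t=0\}$. If $(m,P,L)\neq0$, it is of class $n$ for all large $n$. Up to time $b_n$ it then satisfies $v\leq2b_n+n<A_{n+1}$, so its length exceeds $n$. It is therefore complete. If $m=P=L=0$, then $E$ is constant and eventually $d\rho/dt=1$. In that case
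$$
\frac{d}{dt}\log\frac{ds}{dt}=2\rho(\psi_t+\psi_\rho)^2-2(\psi_t+\psi_\rho)\geq-\frac1{2\rho}.
$$
So $ds/dt\geq c\rho^{-1/2}$, and this geodesic is complete too.

\smallskip

\textit{2.} As $\pi(F_n)>\frac12$, the diffusion reaches $\{v=A_{n+1}\}$ before proper time $1$ with probability greater than $\frac12$. These events decrease with $n$, and $\zeta\leq1$ on their intersection.

\smallskip

\textit{3.} The axis $\{\rho=0\}$ is totally geodesic, with metric $-e^{-2F}dt^2+e^{2F}dz^2$. Along a unit timelike path in it, $dt/ds=\sqrt{P^2+e^{2F}}$, and the acceleration has norm
$$
\frac{|dP/ds|}{\sqrt{P^2+e^{2F}}}=\Bigl|\frac{dP}{dt}\Bigr|.
$$
The path defined by $P=t$, $t\geq0$, is inextendible and has unit acceleration. Its length is finite by \eqref{Rocket}.
\end{Dem}

\section{A probabilistic singularity theorem}
\label{SectionSingularity}

Theorem \ref{ThmBlackHole} shows that Penrose's hypotheses have to be strengthened if they are to force explosion. We shall see that in spherical collapse the strong energy condition is all that is missing.

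\paragraph{a) Trapped light fronts.}
Let $S$ be a compact spacelike surface without boundary, with a future null normal field $k$. Let $\mcN$ be the set of $(x,\la)\in S\times[0,\infty)$ for which $e(x,\la)=\exp_x(\la k)$ is defined. We shall say that the \textit{\textbf{light front}} of $(S,k)$ is \textit{\textbf{trapped}} if each section $e(\cdot,\la)$ is, where it is defined, a spacelike immersion whose two future null expansions are negative. This is a condition on a single null hypersurface, and it involves no symmetry.

\begin{thm}
\label{ThmSingularity}
Let $(\MMM,g)$ be globally hyperbolic and satisfy the strong energy condition. Suppose the light front of $(S,k)$ is trapped. Then the lengths of the future causal paths starting in $J^+(S)$ are bounded by a constant. The diffusion explodes almost surely if it starts in $J^+(S)$, and with positive probability if the chronological future of its starting point meets $I^+(S)$.
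\end{thm}

Garc\'ia-Heveling \cite{Radial} obtained a bound on lengths from a hypothesis on the radial tidal forces along the timelike geodesics normal to $S$; see also \cite{BGG}. No assumption on sectional curvatures is made here. The proof uses the support functions of Calabi \cite{Calabi}, as in Eschenburg's article \cite{Eschenburg}. Write $\tau$ for the Lorentzian distance, which is finite and continuous. We shall need the following standard fact \cite{BEE,Eschenburg}. Let $z$ be an interior point of a maximizing timelike geodesic leaving $q$ with unit velocity $\nu$. Then $f=\tau(\cdot,z)$ is smooth near $q$, and the strong energy condition gives, at $q$,
\begin{equation}
\label{Comparison}
\nabla f=\nu,\qquad\Hess f(\nu,\cdot)=0,\qquad\Box f\geq-\frac3f.
\end{equation}

\begin{Dem}
Extend $k$ as $\partial_\la e$. Let $\underline k$ be the other null normal of the sections, with $g(k,\underline k)=-2$, and write $\theta,\underline\theta$ for the two expansions. Choose $c,\delta>0$ such that $S\times[0,\delta]\subset\mcN$ and $\theta,\underline\theta\leq-c$ there. Raychaudhuri's inequality $\partial_\la\theta\leq-\frac12\theta^2$ gives $\theta\leq-c$ and $\la<2/c$ on all of $\mcN$.

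Choose a positive function $T(\la)$ on $(0,\infty)$ whose square is smooth, equal to $c\la/2$ near $0$, constant on $[\delta,\infty)$, and has derivative in $[0,c/2]$. Set $\Psi(\la)=\int_0^\la1/T$. Since $T'\leq c/(4T)$, we have for $\la>0$
\begin{equation}
\label{Barrier}
T'+\frac T2\,\theta+\frac1{2T}\,\underline\theta\leq-c',\qquad c':=\min\Bigl\{\frac{c}{4T(\delta)},\frac{cT(\delta)}{2}\Bigr\}.
\end{equation}

Fix $y\in I^+(S)$. The set of $(x,\la)\in\mcN$ with $e(x,\la)\in J^-(y)$ is compact. Indeed, $\la$ is bounded, $J^-(y)$ is closed, and no inextendible null geodesic stays in the compact set $J^+(S)\cap J^-(y)$. Let $(x,\la)$ maximize on this set the function
$$
\tau\bigl(e(x,\la),y\bigr)+\Psi(\la),
$$
and set $q=e(x,\la)$. We shall prove that $\tau(q,y)\leq3/c'$. It will follow that $\tau(x',y)\leq3/c'+\Psi(2/c)$ for all $x'\in S$, which is the required bound on lengths.

We may suppose $\tau(q,y)>0$. Take an interior point $z$ of a maximizing geodesic from $q$ to $y$, and set $f=\tau(\cdot,z)$. By the reverse triangle inequality, $f\circ e+\Psi$ has a local maximum at $(x,\la)$. As $\Psi$ has infinite slope at $0$, we have $\la>0$. The first order conditions say that $\nu$ is normal to the section and that $g(\nu,k)=-1/T$. So
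$$
\nu=\frac T2\,k+\frac1{2T}\,\underline k,\qquad k=\frac{\nu+\nu^\perp}{T},
$$
where $\nu^\perp$ is a unit normal to the section, orthogonal to $\nu$. The second order condition along the null geodesic gives $\Hess f(k,k)\leq T'/T^2$, that is $\Hess f(\nu^\perp,\nu^\perp)\leq T'$. The Laplacian of the restriction of $f$ to the section is non-positive at $q$. So the trace of $\Hess f$ on its tangent plane is at most its expansion along $\nu$, which is $\frac T2\theta+\frac1{2T}\underline\theta$. Adding up, and using \eqref{Comparison} and \eqref{Barrier}, we get
$$
-\frac{3}{\tau(q,z)}\leq\Box f(q)\leq-c'.
$$
Letting $z$ tend to $y$ gives $\tau(q,y)\leq3/c'$.

The diffusion is a timelike path parametrized by its length, so it explodes once it is in $J^+(S)$. It visits any open subset of the chronological future of its starting point with positive probability, by the support theorem (\cite{Singularities}, section 2.2).
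\end{Dem}

\paragraph{b) Spherical collapse.}

\begin{cor}
\label{CorSpherical}
Let $(\MMM,g)$ be spherically symmetric and satisfy the strong energy condition. Suppose it has a spherically symmetric spacelike Cauchy hypersurface $\Sigma\simeq\RR^3$ whose symmetry spheres have negative ingoing null expansion. Then the conclusions of theorem \ref{ThmSingularity} hold for every trapped symmetry sphere $S\subset J^+(\Sigma)$.
\end{cor}

\begin{Dem}
Every symmetry sphere of $J^+(\Sigma)$ lies on an ingoing light cone issued from $\Sigma$, so its ingoing expansion is negative by Raychaudhuri's inequality; this remark is classical, see \cite{Dafermos}. The outgoing light front of $S$ does not meet the center, and its sections are symmetry spheres. Their outgoing expansion is negative by the same inequality. So this front is trapped.
\end{Dem}

Burnett \cite{Burnett} proved an explicit bound on lengths in spherical black holes when the dominant energy condition holds and all pressures are non-negative. These two assumptions together imply the strong energy condition. Theorem \ref{ThmBlackHole} shows that the corollary becomes false if the strong energy condition is replaced by the dominant one.

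\section{Comments}

Null geodesic incompleteness and explosion are thus logically independent among globally hyperbolic spacetimes obeying the dominant energy condition. In the black hole of section \ref{SectionBlackHole} the radius $1/w$ tends to $0$ and the energy density diverges like $w^2$, so there is a curvature singularity. But a freely falling particle must be aimed exactly radially to reach it in finite time, and the noise prevents such aiming. In the wave of section \ref{SectionVacuum} geodesics are kept complete by a conservation law, and the noise breaks that law.

\paragraph{Trapped surfaces.}
In theorem \ref{ThmSingularity} it is not enough that $S$ itself be trapped. Let $\sigma_1,\sigma_2,\sigma_3$ be a left-invariant orthonormal coframe of the unit $3$-sphere and consider, for $t>0$ and a small $\varep>0$, the metric
$$
-dt^2+a^2(\sigma_1^2+\sigma_2^2)+b^2\sigma_3^2,\qquad a=1-2\varep e^{-t},\quad b=1+3\varep e^{-t}.
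$$
Its Ricci tensor is diagonal, with entries $\varep e^{-t}(4/a-3/b)>0$ and $2+O(\varep)$, so the strong energy condition holds. A Clifford torus tangent to the third direction is minimal in each slice, and its area is proportional to $ab$, which decreases. So it is trapped. Yet $E=dt/ds$ satisfies $d\log E\leq Ce^{-t}dt+dZ$, so the diffusion does not explode\footnote{The future of this torus has infinite volume. So the volume singularity conjecture of \cite{Volume}, for trapped surfaces under the strong energy condition, also needs an additional hypothesis.}.

\paragraph{What is left.}
The last example has compact Cauchy hypersurfaces, and the matter of theorem \ref{ThmBlackHole} obeys an energy condition but no prescribed field equation. Neither settles the following question.

\begin{OpenPb}
Does the diffusion explode in every globally hyperbolic, asymptotically flat vacuum spacetime containing a trapped surface?
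\end{OpenPb}

In the other direction, the wave of theorem \ref{ThmVacuum} receives an unbounded amount of radiation from infinity, and we have not examined its spacelike geodesics.

\begin{OpenPb}
Can the diffusion explode in a geodesically complete vacuum spacetime arising from asymptotically flat data?
\end{OpenPb}

\end{document}
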